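\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Rational normal curves with arbitrary orders of secancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $p$ generic points and $l$ generic codimension two linear spaces in
$\PP^n$, and any integers $m_1,\ldots,m_l$ between $1$ and $n-1$. We decide
whether some rational normal curve contains the points and meets the $i$-th
space in $m_i$ points, and whether this curve is unique. Existence is governed
by the count of conditions and by two further inequalities. This extends a
theorem of Carlini and Catalisano, in which $p\geq1$ and every $m_i$ is $n-1$.
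\end{abstract}

\maketitle

\section{Introduction}

This paper is about rational normal curves ({\it rnc}'s for short) in the
complex projective space $\PP^n$, $n\geq3$, subject to two kinds of conditions:
containing a point, and meeting a codimension two linear space a prescribed
number of times. We call a curve {\it $m$-secant} to a linear space if their
intersection consists of exactly $m$ reduced points. For a codimension two
space this is possible when $m\leq n-1$, and it amounts to $m$ conditions.
A point gives $n-1$ conditions, and rnc's depend on $(n-1)(n+3)$ parameters.

The subject starts with Veronese's theorem that $n+3$ generic points lie on
exactly one rnc. Carlini and Catalisano, completing work of Steiner, Veneroni
and Todd, replaced some of the points by linear spaces
\cite[Theorem 4.7]{CC1}.

\medskip
\noindent{\bf Theorem} (Carlini--Catalisano). {\it Take $p\geq1$ generic points
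and $l=n+3-p$ generic codimension two linear spaces in $\PP^n$. If $p\leq3$ or
$l\leq1$, exactly one rnc contains the points and is $(n-1)$-secant to the
spaces. Otherwise there is none.}
\medskip

The case $p=0$ is left open in \cite{CC1}, except for $n=3$, where Wakeford
\cite{Wa} found six curves. The sequel \cite{CC2} gives partial results for
linear spaces of other dimensions, always with the largest possible order of
secancy. Arbitrary orders were recently studied by Cela and Lian \cite{CL}.
They solve the interpolation problem for rational curves of any degree which
are multisecant to {\it one} linear space.

We treat any number of codimension two spaces, each with its own order of
secancy, and any number of points. Write $a_+=\max\{a,0\}$.

\medskip
\noindent{\bf Theorem \ref{final}.} {\it Take $p\geq0$ generic points and
$l\geq0$ generic codimension two linear spaces $\Lambda_i$ in $\PP^n$,
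$n\geq3$. Let $1\leq m_i\leq n-1$ and $d_i=n-m_i$. A rnc through the points and
$m_i$-secant to each $\Lambda_i$ exists if and only if
\begin{equation}\label{one}
\sum_i m_i\leq(n-1)(n+3-p)
\end{equation}
and, when $4\leq p\leq n+1$, also
\begin{gather}
\sum_i(p-1-2d_i)_+\leq p-3,\label{two}\\
\sum_i\max\{0,\ p-1-2d_i,\ 2p-2-n-d_i\}\leq2p-4.\label{three}
\end{gather}
The curves then form a family of the expected dimension. If the curve exists,
it is unique exactly when \eqref{one} is an equality and one of the following
holds:
\begin{itemize}
\item[(a)] $p\geq1$ and every $d_i$ is $1$;
\item[(b)] $p\geq5$, one $d_i$ is $1$, and all the others equal $(p-1)/2$.
\end{itemize}}
\medskip

Theorem \ref{mixed} extends the existence statement by replacing the points
with linear spaces of any dimensions which the curve has to meet.

Let us comment on the two new inequalities. Projection from $\Lambda_i$ has
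degree $d_i$ on the curve, and \eqref{two} is the count of conditions for the
images of the curve in products of lines. For $d_i=1$ it gives back the
non-existence result of \cite{CC1}. Obstructions coming from projections also
appear in \cite{CC2} and \cite{CL}.

Inequality \eqref{three} is of a different nature. Take $11$ points and five
spaces in $\PP^{11}$, with all $m_i=6$. Then \eqref{one} is an equality and
\eqref{two} holds, but \eqref{three} fails. Here the points span a hyperplane
and the spaces share a line. The projectivities having that hyperplane as axis,
and centre on that line, preserve the datum. They form a connected group, so
they would preserve each of the finitely many curves while fixing $11$ of its
points, which is absurd.

Case (b) gives infinitely many new uniqueness theorems. For each $d\geq3$ it
applies to $n=d^2-d+1$ and $p=2d+1$, with one space of order $n-1$ and $d(d-2)$
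spaces of order $n-d$. For instance, exactly one rnc in $\PP^7$ contains seven
generic points and meets four generic $\PP^5$'s in $6,4,4$ and $4$ points.

As in \cite{ALY} and \cite{CL}, we pass to linear conditions on the sections of
the normal bundle. However, we never degenerate the curve. We specialize the
linear spaces so that they meet it in more points than required, and we use
Rado's theorem on independent transversals to select the right number of these
points.

The paper is organized as follows. Section \ref{definition} turns the problem
into the computation of a rank. Section \ref{nopoints} deals with $n+3$ linear
spaces and no points. In Section \ref{main} we compute the rank and prove the
main theorem. Section \ref{appsection} contains two applications, and Section
\ref{remsection} says what is left open.

\section{Notation and basic facts}\label{definition}

Let $S_k$ be the space of polynomials in $x$ of degree at most $k$, also viewed
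as $H^0(\cO_{\PP^1}(k))$. It is zero for $k<0$. Let $e_t$ be evaluation at
$t\in\CC$, so that $w\otimes e_t$ is the linear map $\sigma\mapsto\sigma(t)w$.
For $j\geq0$ we define
\[
\partial:\Hom(S_j,S_k)\to\Hom(S_{j-1},S_{k+1}),\qquad
(\partial\xi)(\sigma)=x\,\xi(\sigma)-\xi(x\sigma).
\]
Then $\partial(w\otimes e_t)=(x-t)w\otimes e_t$. The kernel of $\partial$
consists of the multiplications by elements of $S_{k-j}$, and we identify it
with $S_{k-j}$.

We use Rado's theorem \cite{Ra} in the defect form due to Perfect, see
\cite[Section 11.2]{Ox}. Applied to a family in which $A_i$ is repeated $k_i$
times, it reads as follows.

\begin{lem}\label{rado}
Let $A_1,\ldots,A_l$ be finite subsets of a vector space and let $k_i\geq0$ be
integers. The largest dimension that can be spanned by choosing at most $k_i$
vectors from each $A_i$ is
\[
\min_{I\subset\{1,\ldots,l\}}
\Big(\dim\langle A_i:i\in I\rangle+\sum_{i\notin I}k_i\Big).
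\]
\end{lem}

We identify the linear forms on $\PP^n$ with $S_n$. The {\it standard curve} is
$t\mapsto[e_t]$, and every rnc is projectively equivalent to it. If
$W\subset S_n$ is the space of equations of a linear space $\Lambda$, the
standard curve meets $\Lambda$ in the base locus of $W$.

Fix codimensions $c_i+1\geq2$ and orders $1\leq m_i\leq n-c_i$. A point is the
case $c_i=n-1$. Let $\cD$ be the product of Grassmannians parameterizing the
{\it data} $(\Lambda_i)$. Let $\Sigma$ be the variety of triples
$(\cC,(\Lambda_i),(D_i))$, where $\cC$ is a rnc and $D_i$ is a set of $m_i$
reduced points of $\cC\cap\Lambda_i$, which we call {\it marked}. Choosing
first $\cC$, then the $D_i$, then the $\Lambda_i$, we see that $\Sigma$ is
smooth and irreducible, with
\[
\dim\Sigma-\dim\cD=(n-1)(n+3)-\sum c_im_i .
\]
On a dense open subset of $\Sigma$ we have $\cC\cap\Lambda_i=D_i$. Hence the
required curve exists for a generic datum if and only if the projection
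$\phi:\Sigma\to\cD$ is dominant, that is, if and only if $d\phi$ is onto at
some point. In that case the curves form a family of dimension
$\dim\Sigma-\dim\cD$. If this is zero, their number is $\deg\phi$.

\begin{lem}\label{tangent}
Consider a point of $\Sigma$ whose curve is standard and whose marked points
are finite. For $q\in D_i$ let
$K_{i,q}=\{w\in S_{n-2}:(x-q)^2w\in W_i\}$, a space of dimension $c_i$.
Then $d\phi$ is onto at this point if and only if the subspaces
$K_{i,q}\otimes e_q$ of $\Hom(S_{n+2},S_{n-2})$ are independent.
\end{lem}

\begin{proof}
On a first order deformation of the parameterized curve, a linear form $F$
restricts to $F+\varepsilon XF$, where $X\in\Hom(S_n,S_n)$ is arbitrary. Let
$\dot q$ and $\dot W_i\in\Hom(W_i,S_n/W_i)$ be variations of the marked points
and of the spaces. The incidences are preserved when
\[
(XF)(q)+\dot q\,F'(q)+(\dot W_iF)(q)=0\qquad(F\in W_i,\ q\in D_i).
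\]
The $e_q$, $q\in D_i$, are independent on $S_n/W_i$. So the last terms can be
any linear functions of $F$, one for each $q$. Eliminating $\dot q$, we find
that $d\phi$ is onto exactly when the functionals
\[
X\mapsto\big(X((x-q)^2w)\big)(q)=\big((\partial^2X)(w)\big)(q)
\]
are independent, where $w$ runs through a basis of each $K_{i,q}$.

The kernel of $\partial^2:\Hom(S_n,S_n)\to\Hom(S_{n-2},S_{n+2})$ has dimension
at most $1+3$, so this map is onto by a dimension count. The dual of its
target is $\Hom(S_{n+2},S_{n-2})$, and the functionals above correspond to the
$w\otimes e_q$.
\end{proof}

The kernel of $\partial^2$ in this proof is spanned by $1$, $\frac d{dx}$,
$x\frac d{dx}$ and $x^2\frac d{dx}-nx$. These are the $X$ that do not move the
curve.

\begin{lem}\label{degree}
Let $\psi$ be a morphism between smooth irreducible varieties. If $\psi$ is
\'etale at a point whose fiber contains a second point, then $\deg\psi\geq2$.
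\end{lem}

\begin{proof}
The two points have disjoint analytic neighborhoods $O$ and $O'$ with $\psi(O)$
open and $\psi(O')\subset\psi(O)$. As $O'$ is Zariski dense, the generic fiber
has at least two points.
\end{proof}

We now restrict to data made of $p\leq n+2$ points and $l$ codimension two
spaces. Put $b=n+1-p$ and
\[
E=\Hom(S_{b+1},S_{n-2}),\qquad\dim E=(n-1)(n+3-p).
\]
Let the points have distinct parameters $z_j$, different from the other marked
points, and let $Z=\prod(x-z_j)$. In Lemma \ref{tangent} they contribute the
independent subspaces $S_{n-2}\otimes e_{z_j}$, whose sum is the kernel of
restriction to $ZS_{b+1}$. The quotient is thus $E$, and $w\otimes e_q$ maps to
$Z(q)\,w\otimes e_q$.

A {\it pencil of degree $d$} is a space $W=\langle fg,fh\rangle\subset S_n$,
where $f$ has degree $n-d$ and simple roots, and $g,h\in S_d$ have no common
zero on $\PP^1$. Its Bezoutian and its Wronskian are
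\[
B(x,y)=\frac{g(x)h(y)-h(x)g(y)}{x-y},\qquad\omega(x)=B(x,x)\in S_{2d-2}.
\]
A marked root $q$ of $f$ contributes the vector
\[
u_q=\frac{f(x)}{x-q}\,B(x,q)\otimes e_q\in E.
\]
These formulas make sense for all $g$ and $h$, so we may specialize $g$ and $h$
freely when bounding a rank from below.

For any integers $1\leq d_i\leq n-m_i$, take generic pencils of degrees $d_i$
and mark $m_i$ roots of the $i$-th one. We denote by $\rho_p(m,d)$ the rank of
the corresponding vectors $u_q$. By Lemma \ref{tangent}, $d\phi$ is onto at the
resulting point of $\Sigma$ if and only if $\rho_p(m,d)=\sum m_i$. The generic
point of $\Sigma$ is the case $d_i=n-m_i$.

Moving an unmarked linear factor from $f$ into $g$ and $h$ multiplies each
$u_q$ by a non-zero scalar. Therefore
\begin{equation}\label{special}
\rho_p(m,d)\geq\rho_p(m,\delta)\qquad
\mbox{if }1\leq\delta_i\leq d_i\mbox{ for all }i.
\end{equation}

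\section{The case of $n+3$ linear spaces}\label{nopoints}

Here we settle the case omitted in \cite{CC1}, which is needed in the next
section.

\begin{prop}\label{zero}
The number of rnc's $(n-1)$-secant to $n+3$ generic codimension two linear
spaces is finite and at least two.
\end{prop}

\begin{proof}
We enlarge $\Sigma$ by allowing non-reduced intersections of degree $n-1$.
Over the standard curve this means $W_i=f_iS_1$ with $0\neq f_i\in S_{n-1}$.
We obtain a bundle with fiber $(\PP^{n-1})^{n+3}$ over the space of rnc's, and
its dimension is $\dim\cD$.

Let $\zeta$ be a primitive $(n+1)$-th root of unity and let
$(\tau F)(x)=F(\zeta x)$. Take a generic $f=\sum_{j=0}^{n-1}\alpha_jx^j$, and
let the $f_i$ be
\[
1,\quad x^{n-1},\quad f,\ \tau f,\ \ldots,\ \tau^nf .
\]
By Lemma \ref{degree} it is enough to show that $\phi$ is \'etale at this point
and to find a second curve for the same datum.

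Let $X$ come from a vector in the kernel of $d\phi$. Then
$X(f_i\sigma)\equiv\dot f_i\sigma$ modulo $W_i$ for $\sigma\in S_1$. Hence
$\theta=\partial X\in\Hom(S_{n-1},S_{n+1})$ satisfies $\theta(f_i)\in f_iS_2$.
We claim that any such $\theta$ is multiplication by $\theta(1)\in S_2$. This
gives $\partial^2X=0$, and then the vector is zero because $[f]\mapsto fS_1$ is
an immersion.

To prove the claim we may assume $\theta(1)=0$. The space of these $\theta$ is
stable under conjugation by $\tau$, so we may also take $\theta$ to be an
eigenvector. Thus, for some $1\leq s\leq n+1$, each $\theta(x^j)$ involves only
exponents congruent to $j+s$ modulo $n+1$. Write $\theta(f)=fr$ with
$r\in S_2$. We have $\theta(1)=0$ and $\theta(x^{n-1})\in x^{n-1}S_2$, and $f$
has no term $x^n$. So the following monomials are missing from $fr$:
\[
\begin{array}{ll}
1,\ x,\ x^{n+1}&\mbox{if }s=1,\\
x^{s-2},\ x^{s-1},\ x^s&\mbox{if }2\leq s\leq n,\\
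1,\ x^n,\ x^{n+1}&\mbox{if }s=n+1.
\end{array}
\]
These three linear conditions force $r=0$. In the first and last case this
follows from $\alpha_0\alpha_{n-1}\neq0$, and in the second we see it by
specializing $f$ to $x^{s-2}$. Hence $\sum\alpha_j\theta(x^j)=0$. The summands
have no monomial in common, so $\theta=0$.

We now construct the second curve. In the monomial basis, all Pl\"ucker
coordinates $\alpha_i\alpha_{j-1}-\alpha_{i-1}\alpha_j$ ($i<j$) of $fS_1$ are
non-zero. Permute the monomials by $x^j\mapsto x^{j-2}$, with exponents modulo
$n+1$. The image of $fS_1$ has a basis $G=\sum_{j<n}g_jx^j$,
$H=\sum_{j>0}h_jx^j$ with all these coefficients non-zero. Rescaling the
monomials one after the other, we reach $H=xG$.

Let $\gamma$ be the composite automorphism of $S_n$. It commutes with $\tau$ up
to a scalar, and it sends $S_1$ to $x^{n-1}S_1$ and $x^{n-1}S_1$ to
$x^{n-3}S_1$. So every $\gamma(W_i)$ has the form $\tilde f_iS_1$, and the rnc
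$t\mapsto[e_t\circ\gamma]$ meets every $\Lambda_i$ in degree $n-1$. Its point
$t=0$ is the functional ``coefficient of $x^2$''. As $n\geq3$, this point is
not on the standard curve.
\end{proof}

\section{General results}\label{main}

In the next three lemmas we assume $3\leq p\leq n+1$, that is
$0\leq b\leq n-2$. We filter $E$ by means of
\[
E\stackrel{\partial}{\longrightarrow}E'=\Hom(S_b,S_{n-1})
\stackrel{\partial}{\longrightarrow}E''=\Hom(S_{b-1},S_n).
\]
The two kernels are $S_{p-4}$ and $S_{p-2}$, of dimensions $p-3$ and $p-1$.
Notice that
\[
\dim E=p-3+n(b+1),\qquad n(b+1)=p-1+(n+1)b .
\]
For a pencil of degree $d$, let $U\subset E$ be spanned by the $u_q$ for
{\it all} the roots $q$ of $f$. Let $V\subset E'$ be spanned by the vectors
\[
v(t)=f(x)B(x,t)\otimes e_t,\qquad t\in\CC .
\]
We have $\partial u_q=v(q)$, and $v(t)$ is a polynomial in $t$ of degree less
than $b+d$. Hence $\dim V\leq b+d$. Moreover $\partial U=V$ as soon as
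$n-d\geq b+d$, that is $2d\leq p-1$. Finally $\partial V$ lies in
$\Hom(S_{b-1},W)$, which has dimension $2b$.

\begin{lem}\label{bottom}
For generic pencils of degrees $d_i\leq(p-1)/2$,
\[
\dim\Big(\ker\partial\cap\sum U_i\Big)\geq
\min\Big\{p-3,\ \sum(p-1-2d_i)\Big\}.
\]
\end{lem}

\begin{proof}
Consider one pencil, and let $r\in S_{p-2-2d}$ and $\sigma\in S_{b+1}$. The
polynomial $r(y)\sigma(y)B(x,y)$ has degree less than $n-d$ in $y$. We
interpolate it at the roots of $f$ and then put $y=x$, obtaining
\[
r(x)\omega(x)\sigma(x)=
\sum_q\frac{r(q)}{f'(q)}\,\sigma(q)\,\frac{f(x)}{x-q}\,B(x,q).
\]
So $U$ contains $\omega S_{p-2-2d}\subset S_{p-4}$.

To bound the dimension of $\sum\omega_iS_{p-2-2d_i}$ we specialize to
monomials, as one does for ideals of generic binary forms. For $g=x^j$ and
$h=x^k$ we get $\omega=(j-k)x^{j+k-1}$, and every exponent from $0$ to $2d-2$
occurs with $j\neq k$. Thus $\omega_iS_{p-2-2d_i}$ can be the span of any
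$p-1-2d_i$ consecutive monomials of $S_{p-4}$. We choose these intervals
disjoint if they fit, and covering all monomials otherwise.
\end{proof}

\begin{lem}\label{top}
Let $F_1,\ldots,F_l\in S_{n-1}$ be generic, with $l\leq n$, and let
$\{1,\ldots,l\}=I\sqcup J$. As $t$ varies, the spaces $F_iS_1\otimes e_t$
$(i\in I)$ and the vectors $(x-t)F_j\otimes e_t$ $(j\in J)$ span a subspace of
$E''$ of dimension at least
\[
\min\{(n+1)b,\ 2b|I|+(b+1)|J|\}.
\]
\end{lem}

\begin{proof}
By Kronecker's normal form, a generic pair of linear maps
$\CC^n\to\CC^{n+1}$ is equivalent to the pair $S_{n-1}\to S_n$ given by
multiplication by $x$ and by $1$, see \cite[Lecture 9]{Ha}. So we may replace
the vectors $xF_i$ and $F_i$ by $2l$ generic vectors $G_i$ and $H_i$.

Let $T=S_n/\langle G_i,H_i:i\in I\rangle$. If $T=0$ we are done. Otherwise $T$
has dimension $N=n+1-2|I|$. Put $k=|J|$. The annihilator of our subspace
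consists of the polynomial maps $\lambda:\CC\to T^*$ of degree less than $b$
such that
\[
\lambda(t)(G_j-tH_j)=0\qquad(j\in J,\ t\in\CC).
\]
We must show that it has dimension at most $(Nb-k(b+1))_+$.

If $k\geq N$, the vectors $G_j-tH_j$ span $T$ for almost all $t$, so
$\lambda=0$. If $k<N$, write $k=k_1+\ldots+k_{N-k}$ with non-negative summands
differing by at most one, and identify $T$ with $\bigoplus S_{k_\nu}$.
Specialize the $(G_j,H_j)$ to the pairs $(x^{a+1},x^a)$, $0\leq a<k_\nu$, in the
various summands. On $S_{k_\nu}$ the map $\lambda(t)$ is then $e_t$ times a
polynomial of degree less than $b-k_\nu$. So the annihilator has dimension
$\sum(b-k_\nu)_+=((N-k)b-k)_+$, as required.
\end{proof}

\begin{lem}\label{middle}
For generic pencils of degrees $d_1,\ldots,d_l$,
\[
\dim\sum V_i\geq\min\Big\{\sum(b+d_i),\ \
p-1+\sum\min\{b+d_i,2b\},\ \ n(b+1)\Big\}.
\]
\end{lem}

\begin{proof}
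Take a generic $F\in S_{n-1}$ and a set $R$ of $d-1$ of its roots. For
$\varepsilon\neq0$ put
\[
h=\prod_{z\in R}(x-z),\qquad f=\frac Fh,\qquad
g=h\cdot\Big(x-\varepsilon\sum_{z\in R}\frac1{x-z}\Big).
\]
For this pencil of degree $d$ we find
\[
f(x)B(x,t)=h(t)F(x)+
\varepsilon\sum_{z\in R}\frac{h(t)}{t-z}\,\frac{F(x)}{x-z}.
\]
So $V$ contains $w_z=\frac{F}{x-z}\otimes e_z$ for $z\in R$. For $t\notin R$ it
contains a vector which tends to $F\otimes e_t$ as $\varepsilon\to0$.

Do this with generic $F_1,\ldots,F_l$, and let
$A=\Hom(S_b,\langle F_1,\ldots,F_l\rangle)$. By semicontinuity, $\dim\sum V_i$
is at least the dimension spanned by $A$ and by any choice of $d_i-1$ of the
$n-1$ vectors $w_z$ attached to each $F_i$. If $l\geq n$, then $A=E'$ and we
are done. Suppose $l<n$. Let $A_I$ be the span of $A$ and of all the $w_z$
attached to the $F_i$ with $i\in I$. Lemma \ref{rado}, applied in $E'/A$, gives
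\[
\dim\sum V_i\geq\min_I\Big(\dim A_I+\sum_{j\notin I}(d_j-1)\Big).
\]
For $I=\emptyset$ the term on the right is $\sum(b+d_i)$.

Now let $I\neq\emptyset$ and let $F=F_i$ with $i\in I$. For $r\in S_{p-2}$ and
$\sigma\in S_b$ we have $r\sigma\in S_{n-1}$, hence
\[
r\sigma-\sum_{F(z)=0}\frac{r(z)}{F'(z)}\,\sigma(z)\,\frac F{x-z}\in\CC F .
\]
This shows that $A_I$ contains $\ker\partial=S_{p-2}$. The vectors
$\partial w_z=F\otimes e_z$ span $\Hom(S_{b-1},\CC F)$, because $n-1\geq b$.
Also $\partial A$ contains every $(x-t)F_j\otimes e_t$. So $\partial A_I$
contains the subspace of Lemma \ref{top}, and
\[
\dim A_I+\sum_{j\notin I}(d_j-1)\geq
\min\Big\{n(b+1),\ p-1+2b|I|+\sum_{j\notin I}(b+d_j)\Big\}.
\]
The lemma follows.
\end{proof}

We can now compute the rank.

\begin{prop}\label{rank}
Let $1\leq d_i\leq n-m_i$ and $M=\sum m_i$. If $p\leq2$ or $p=n+2$, then
$\rho_p(m,d)=\min\{M,\dim E\}$. If $3\leq p\leq n+1$, put
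$a_i=\min\{m_i,b+d_i\}$. Then
\[
\rho_p(m,d)=\min\Big\{M,\ \ p-3+\sum a_i,\ \
2p-4+\sum\min\{a_i,2b\},\ \ \dim E\Big\}.
\]
\end{prop}

\begin{proof}
Choose $1\leq\delta_i\leq d_i$, and let $U_i$ and $V_i$ refer to generic
pencils of degrees $\delta_i$. By \eqref{special} and Lemma \ref{rado},
\begin{equation}\label{select}
\rho_p(m,d)\geq
\min_I\Big(\dim\sum_{i\in I}U_i+\sum_{i\notin I}m_i\Big).
\end{equation}

If $p\leq2$ or $p=n+2$, take all $\delta_i=1$. By the theorem of Carlini and
Catalisano, Proposition \ref{zero} and Lemma \ref{tangent}, the space $E$ is
the direct sum of $n+3-p$ generic subspaces $U_i$. Hence
$\dim\sum_IU_i=\min\{(n-1)|I|,\dim E\}$, and \eqref{select} gives the result.

Let $3\leq p\leq n+1$, and call $\rho$ the minimum in the statement. The marked
vectors of the $i$-th pencil have rank at most $a_i$ in $E'$, and at most
$\min\{a_i,2b\}$ in $E''$. Adding the dimensions of the kernels, we get
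$\rho_p(m,d)\leq\rho$.

For the opposite inequality we choose the $\delta_i$ by a finite procedure,
during which $k_i$ stands for $\min\{m_i,b+\delta_i\}$. We start with
$\delta_i=\max\{1,a_i-b\}\leq d_i$, so that $k_i=a_i$. Since
$2a_i\leq m_i+b+d_i\leq n+b$, we have $2\delta_i\leq p-1$. As long as
$\sum(m_i-k_i)<p-3$ and some $\delta_i$ exceeds $1$, we lower a largest
$\delta_i$ by one. Each step lowers $k_i$ by exactly one, because
$k_i=b+\delta_i$ whenever $\delta_i\geq2$. At the end:
\begin{itemize}
\item[(i)] $\sum(m_i-k_i)\geq p-3$, or all $\delta_i$ are $1$;
\item[(ii)] $\sum(m_i-k_i)\leq p-3$, or $k_i=a_i$ for all $i$;
\item[(iii)] $\min\{k_i,2b\}=\min\{a_i,2b\}$ for all $i$, or $k_i\leq2b$ for
all $i$.
\end{itemize}
To see (iii), observe that a step changes $\min\{k_i,2b\}$ only when the
largest $\delta_i$ is at most $b$. From (ii) and (iii) we obtain
\begin{equation}\label{kbound}
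\min\Big\{\sum k_i,\ \ p-1+\sum\min\{k_i,2b\},\ \ n(b+1)\Big\}
\geq\rho-(p-3).
\end{equation}

The term $I=\emptyset$ of \eqref{select} is $M\geq\rho$. Let $I\neq\emptyset$.
As $m_i\leq n-\delta_i$, we have $m_i-k_i\leq p-1-2\delta_i$. So in both cases
of (i), Lemma \ref{bottom} yields
\[
\dim\Big(\ker\partial\cap\sum_{i\in I}U_i\Big)+
\sum_{i\notin I}(m_i-k_i)\geq p-3.
\]
Moreover $\partial U_i=V_i$ and $b+\delta_i\geq k_i$. So Lemma \ref{middle} and
\eqref{kbound} yield
\[
\dim\partial\Big(\sum_{i\in I}U_i\Big)+\sum_{i\notin I}k_i\geq\rho-(p-3).
\]
Adding the last two inequalities, we see that every term of \eqref{select} is
at least $\rho$.
\end{proof}

For $3\leq p\leq n+1$, the proposition says that $\rho_p(m,d)=M$ if and only if
\eqref{one} holds and
\begin{equation}\label{indep}
\sum(m_i-b-d_i)_+\leq p-3,\qquad
\sum\big(m_i-b-\min\{b,d_i\}\big)_+\leq2p-4 .
\end{equation}
From now on $d_i=n-m_i$. Then \eqref{indep} is the same as \eqref{two} and
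\eqref{three}, and it is automatic for $p=3$.

We turn to uniqueness. In the next two propositions we assume that the curve
exists and that \eqref{one} is an equality, so there are finitely many curves.

\begin{prop}\label{unique}
In case {\rm(b)} the curve is unique.
\end{prop}

\begin{proof}
Let $\pi_i:\PP^n\dashrightarrow\PP^1$ be the projection from $\Lambda_i$, and
say $d_1=1$. Parameterize two solutions by vectors $\gamma,\tilde\gamma$ of
binary forms of degree $n$, in such a way that $\pi_1\gamma$ and
$\pi_1\tilde\gamma$ are the identity. Each of the $p$ points then has the same
parameter on both curves. The maps $\pi_i\gamma$ and $\pi_i\tilde\gamma$ have
degree $d_i$ and agree at $p>2d_i$ points, so they are equal. Thus the two
equations of $\Lambda_i$ pull back to $f_i\cdot(g_i,h_i)$ and to
$\tilde f_i\cdot(g_i,h_i)$, with the same $g_i,h_i$.

It follows that $\gamma+s\tilde\gamma$ parameterizes a solution for generic
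$s\in\CC$, and its composition with $\pi_1$ is again the identity. There are
finitely many solutions, so $\gamma$ and $\tilde\gamma$ are proportional.
\end{proof}

\begin{prop}\label{notunique}
If some $d_i\geq2$ and {\rm(b)} does not hold, there are at least two curves.
\end{prop}

\begin{proof}
Suppose that one $d_i\geq2$ can be lowered by one, with $m$ unchanged, so that
the rank is still $M$. Then $\phi$ is \'etale at a point where the curve meets
$\Lambda_i$ in $m_i+1$ points. Another marking gives a second point of the
fiber, and Lemma \ref{degree} applies.

By Proposition \ref{rank} this works if $p\leq2$ or $p=n+2$. Let
$3\leq p\leq n+1$. If $2d_i\geq p$ for some $i$, lowering that $d_i$ changes
neither sum in \eqref{indep}. So assume $2d_i\leq p-1$ for all $i$; in
particular $p\geq5$. If \eqref{two} is strict, we lower a largest $d_i$. The
first inequality in \eqref{indep} still holds. The second sum is unchanged if
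$d_i>b$, and it equals the first sum otherwise. We are left with the case
\[
\sum(p-1-2d_i)=p-3 .
\]
Here all $d_i\geq2$, since otherwise we would be in case (b).

Let $I=\{i:2d_i<p-1\}$ and $Y=(\PP^1)^I$; notice that $|I|\leq p-3<n$. Let
$\Sigma_Y$ parameterize the maps $\psi:\PP^1\to Y$ of multidegree $(d_i)$
together with distinct points $z_1,\ldots,z_p\in\PP^1$, up to automorphisms of
$\PP^1$. It is smooth and irreducible of dimension $\sum_I(2d_i+1)+p-3=p|I|$.
We claim that the evaluation map $\mathrm{ev}:\Sigma_Y\to Y^p$ has degree at
least two.

First we check that $\mathrm{ev}$ is \'etale wherever the Wronskians of the
components of $\psi$ satisfy
\begin{equation}\label{wronski}
\sum_{i\in I}\omega_iS_{p-2-2d_i}=S_{p-4}.
\end{equation}
This condition does not depend on the coordinate, so let the $z_j$ be finite
and put $Z=\prod(x-z_j)$. Numbers $y_j$ are the values at the $z_j$ of an
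element of $S_k$ exactly when $\sum y_jr(z_j)/Z'(z_j)=0$ for all
$r\in S_{p-2-k}$. A vector killed by $d(\mathrm{ev})$ is given by numbers
$\dot z_j$ and sections $\dot\psi_i\in S_{2d_i}$ with
$\dot\psi_i(z_j)=-\omega_i(z_j)\dot z_j$. By \eqref{wronski}, the $\dot z_j$
are then the values of an element of $S_2$, that is of a vector field on
$\PP^1$. So we may take them to be zero. Then $\dot\psi_i=0$, because $p>2d_i$.

Next we realize \eqref{wronski} with $\psi(0)=\psi(\infty)$. For this we use
generic pairs $g_i\in xS_{d_i-2}$, $h_i\in S_{d_i}$, and we repeat the
specialization of Lemma \ref{bottom} with $1\leq j\leq d_i-1$. All intervals of
monomials still occur if $d_i\geq3$. If $d_i=2$, the two intervals at the ends
occur. So \eqref{wronski} holds unless three indices of $I$ have $d_i=2$. That
would give $0<3(p-5)\leq p-3$, hence $p=6$, $l=3$ and $d_1=d_2=d_3=2$. Equality
in \eqref{one} would read $3(n-2)=(n-1)(n-3)$, which has no integer solution.

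Now take $z_1=0$ and $z_2=\infty$. As $p\geq5$, exchanging $z_1$ and $z_2$
gives a different point of $\Sigma_Y$ with the same image. The claim follows
from Lemma \ref{degree}.

Finally, fix generic $\Lambda_i$. Their projections define a dominant map
$\PP^n\dashrightarrow Y$ with linear generic fiber. If the rnc through $p$
generic points were unique, projecting it would factor
$(\PP^n)^p\dashrightarrow Y^p$ through $\mathrm{ev}$. But the former map has
irreducible generic fiber, whereas $\Sigma_Y$ is irreducible and
$\deg\mathrm{ev}\geq2$. This is a contradiction.
\end{proof}

We collect our results in one statement.

\begin{thm}\label{final}
Take $p\geq0$ generic points and $l\geq0$ generic codimension two linear spaces
$\Lambda_i$ in $\PP^n$, $n\geq3$. Let $1\leq m_i\leq n-1$ and $d_i=n-m_i$.
A rnc through the points and $m_i$-secant to each $\Lambda_i$ exists if and
only if \eqref{one} holds and, when $4\leq p\leq n+1$, also \eqref{two} and
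\eqref{three} hold. The curves then form a family of dimension
$(n-1)(n+3-p)-\sum m_i$. If the curve exists, it is unique exactly when this
dimension is zero and {\rm(a)} or {\rm(b)} holds.
\end{thm}

\begin{proof}
Inequality \eqref{one} says that $\dim\Sigma\geq\dim\cD$, so it is necessary.
For $p\geq n+3$ it leaves only Veronese's theorem. For $p\leq n+2$, existence
and the dimension follow from Lemma \ref{tangent} and Proposition \ref{rank}.
If all $d_i$ are $1$, uniqueness is decided by the theorem of Carlini and
Catalisano and by Proposition \ref{zero}. Otherwise it is decided by
Propositions \ref{unique} and \ref{notunique}.
\end{proof}

\section{Applications}\label{appsection}

Proposition \ref{rank} also measures by how much independence fails, and we now
use this. We keep $d_i=n-m_i$ and $M=\sum m_i$, and we write
$\rho_t=\rho_t(m,d)$.

\subsection{Incidence with linear spaces of any dimension}

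For $4\leq t\leq n+1$ let $\epsilon(t)$ be the larger of the two numbers
\begin{gather*}
\sum_i(t-1-2d_i)_+-(t-3),\\
\sum_i\max\{0,\ t-1-2d_i,\ 2t-2-n-d_i\}-(2t-4).
\end{gather*}

\begin{thm}\label{mixed}
Take generic codimension two linear spaces $\Lambda_i$ and generic linear
spaces $\Gamma_1,\ldots,\Gamma_s$ with
$0\leq\dim\Gamma_1\leq\ldots\leq\dim\Gamma_s\leq n-2$. A rnc meeting each
$\Gamma_j$ and $m_i$-secant to each $\Lambda_i$ exists if and only if
\[
M+\sum_{j=1}^s(n-1-\dim\Gamma_j)\leq(n-1)(n+3)
\]
and $\epsilon(t)\leq\dim\Gamma_1+\ldots+\dim\Gamma_t$ for
$4\leq t\leq\min\{s,n+1\}$.
\end{thm}

\begin{proof}
Mark one point on each $\Gamma_j$. Allowing the curve to be tangent to
$\Gamma_j$ there keeps $\Sigma$ irreducible, so existence is again equivalent
to the dominance of $\phi$. The first inequality is therefore necessary, and we
assume it. By the case $p=0$ of Proposition \ref{rank}, the $u_q$ span a
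subspace $U_0$ of dimension $M$ in $\Hom(S_{n+2},S_{n-2})$. In Lemma
\ref{tangent}, the space $\Gamma_j$ contributes $K_j\otimes e_{z_j}$, where
$K_j$ is an arbitrary subspace of $S_{n-2}$ of dimension $n-1-\dim\Gamma_j$.

The $K_j$ can be chosen so that $U_0$ and the $K_j\otimes e_{z_j}$ are
independent if and only if
\[
\dim\Big(U_0+\sum_{j\in J}S_{n-2}\otimes e_{z_j}\Big)\geq
M+\sum_{j\in J}(n-1-\dim\Gamma_j)
\]
for every $J$. Necessity is clear, and sufficiency is Lemma \ref{rado} applied
modulo $U_0$ to bases of the spaces $S_{n-2}\otimes e_{z_j}$. If $|J|\geq n+3$,
the left side is $(n-1)(n+3)$ and the inequality holds. If $|J|=t\leq n+2$, the
left side is $t(n-1)+\rho_t$. So the condition is
$M-\rho_t\leq\dim\Gamma_1+\ldots+\dim\Gamma_t$. By Proposition \ref{rank},
$M-\rho_t$ is the largest of $0$, of $M-(n-1)(n+3-t)$ and, for
$4\leq t\leq n+1$, of $\epsilon(t)$. The required bound on the second number
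follows from the first inequality of the theorem.
\end{proof}

\subsection{Normal bundles}

Let $M\leq(n-1)(n+3)$, and consider a generic point of $\Sigma$ for $p=0$. Blow
up $\PP^n$ along the $\Lambda_i$ in succession, and let $N$ be the normal
bundle of the strict transform of the curve. It is the sheaf of normal vector
fields to the curve which are tangent to $\Lambda_i$ at the points of $D_i$.
These are the conditions of Lemma \ref{tangent}, so
\[
h^0(N(-t))=(n-1)(n+3-t)-\rho_t,\qquad0\leq t\leq n+2 .
\]
Since $\rho_0=M$, we have $h^1(N)=0$. Hence all summands of $N$ have degree
between $-1$ and $n+2$, and Proposition \ref{rank} determines the splitting
type. For one codimension two space $N$ is balanced, in agreement with
\cite{CL}. For several spaces this can fail. In the example of five $6$-secant
spaces in $\PP^{11}$ we get
\[
N\cong\cO(9)^{2}\oplus\cO(10)^{6}\oplus\cO(11)^{2}.
\]

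\section{Final remarks}\label{remsection}

\subsection{Multisecant spaces of higher codimension}

The most general question of this kind allows any dimension and any order of
secancy for every space. We do not solve it: in Theorem \ref{mixed} the spaces
of codimension at least three are met only once. In particular, the question of
\cite{CC2} on maximally secant spaces of arbitrary dimensions is not settled
here. A marked point on such a space gives several conditions which must be
kept or discarded together, and Rado's theorem does not apply to such blocks.

\subsection{The number of curves}

When there are finitely many curves, Theorem \ref{final} tells whether their
number is zero, one, or larger. It would be interesting to have a formula for
this number in terms of $p$ and of arbitrary orders $m_i$.

\end{document}
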